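\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\def\O{{\Omega}}
\def\n{{\nabla}}
\def\e{{\varepsilon}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Non-stabilisation for the Mean Field Control of fisheries]{Stabilisation \& Non-stabilisation for the Mean Field Control of fisheries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behaviour of the Mean Field Control model of fisheries of Lamonaca, Mazari-Fouquer \& Nadin, in which a planner moves a fleet of fixed size through a lake of carrying capacity $k>1$. Optimal trajectories were expected to approach a solution of the associated ergodic system. We prove that optimal trajectories exist and that, in dimensions one to three, this expectation holds for all lakes and parameters if and only if $k\ge2$. When $k<2$ and the cost $\e$ of travel is small, a time-periodic strategy beats every stationary one, in every smooth lake of dimension two or three and on every long enough interval. We determine the scaling of the loss with respect to the maximum sustainable yield. In the plane it is $|\ln\e|^{-3}$ for the best stationary strategies, and $\e^{2/5}$, up to a logarithmic factor, for optimal ones. In dimension three the exact orders are $\e^{7/13}$ and $\e^{3/5}|\ln\e|^{2/5}$. The upper bounds come from a small pack of boats sweeping the lake. The lower bounds show that every optimal fleet must move fast.
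\end{abstract}

\maketitle

\textbf{AMS-Subject Classification:} 35B10, 35B40, 35K57, 35Q89, 35Q92, 49N20, 49N80.

\section{Introduction}
\subsection{Scope of the paper}

\textbf{Motivation and main goals.}
Does an optimally managed fishery settle into a steady state? Lamonaca, Mazari-Fouquer \& Nadin \cite{LMN} describe a coordinated fleet by a Mean Field Control (MFC) problem and study its stationary, or ergodic, optimality system. In dimension one they obtain uniqueness when resources are abundant and multiplicity when they are scarce. They leave open the existence of optimal strategies, their stabilisation for large horizons \cite[Remark 1.1]{LMN}, and the identification of the optimal stationary solution when there are several.

We prove existence in general, and stabilisation when the carrying capacity satisfies $k\ge2$. Our main result is that stabilisation can fail for every $k\in(1;2)$. If travel is cheap, \emph{no} solution of the ergodic system is optimal in the long run, although the environment depends neither on time nor on space.

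\textbf{Model under consideration.}
The lake $\O\subset\R^n$ is a smooth bounded connected open set, and $Q_T:=(0;T)\times\O$. We fix constants $d,\nu,\e>0$ and $k>1$. The initial data $m_0,\theta_0\in C^\infty(\overline\O)$ are positive, have zero normal derivative, and $\fint_\O m_0=1$. A \emph{strategy} is a pair $(m,\alpha)$ with $0\le m\in L^1(Q_T)$ and $\iint|\alpha|^2m<\infty$ that solves
\begin{equation}\label{FP}
\partial_tm-\nu\Delta m+\n\cdot(\alpha m)=0,\qquad m(0)=m_0,
\end{equation}
with no flux through $\partial\O$. This means that $\iint m(-\partial_t\zeta-\nu\Delta\zeta-\alpha\cdot\n\zeta)=\int m_0\zeta(0)$ for all $\zeta\in C^{1,2}(\overline{Q_T})$ with zero normal derivative and $\zeta(T)=0$. The fish density is the bounded non-negative solution of
\begin{equation}\label{RD}
\partial_t\theta-d\Delta\theta=\theta(k-m-\theta),\qquad\theta(0)=\theta_0.
\end{equation}
This equation and all the following ones carry Neumann boundary conditions. The planner solves
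\begin{equation}\label{P}
\mathcal V_T:=\sup_{(m,\alpha)}\int_0^T\fint_\O\Big(\theta m-\frac\e2|\alpha|^2m\Big).
\end{equation}
The optimality system, derived formally in \cite{LMN}, is
\begin{equation}\label{MFC}\tag{MFC}
\begin{cases}
-\partial_tu-\nu\Delta u-\frac1{2\e}|\n u|^2=\theta(1-\eta),&u(T)=0,\\
-\partial_t\eta-d\Delta\eta-\eta(k-m-2\theta)=m,&\eta(T)=0,\\
\partial_tm-\nu\Delta m+\frac1\e\n\cdot(m\n u)=0,&m(0)=m_0,\\
\partial_t\theta-d\Delta\theta=\theta(k-m-\theta),&\theta(0)=\theta_0.
\end{cases}
\end{equation}
The \emph{ergodic system} is its time-independent version, with $-\partial_tu$ replaced by an unknown constant and with the conditions $\fint m=1$, $\theta>0$.

\begin{remark}
The model of \cite{LMN} is written with $\e=1$. The dilation $x\mapsto\sqrt\e\,x$ turns the data $(\O,d,\nu,\e)$ into $(\sqrt\e\,\O,\e d,\e\nu,1)$ and preserves $k$ and $\mathcal V_T$. All our results are therefore statements about that model.
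\end{remark}

\subsection{Main model and main results}
Throughout the paper,
\[b:=\frac k2,\qquad z:=b-\theta,\qquad\text{so that}\qquad\theta(k-\theta)=b^2-z^2.\]
The number $b^2$ is the maximum sustainable yield. We write $\av\cdot$ for the average over $Q_T$ or, for time-periodic functions, over one period and $\O$.

An \emph{equilibrium} is a pair $(m,\theta)\in L^1(\O)\times W^{1,2}(\O)$ with $m\ge0$, $\fint m=1$ and $0\le\theta\le k$, such that $-d\Delta\theta=\theta(k-m-\theta)$ weakly, with test functions in $W^{1,2}\cap L^\infty$. Let $\mathcal Z$ be the set of equilibria. It contains the pair $(m,\theta)$ of every solution of the ergodic system. The cheapest drift that holds $m$ in place is $\nu\n m/m$, and the resulting profit per unit time is $b^2-G(m,\theta)$, where
\[G(m,\theta):=\fint_\O(\theta-b)^2+2\e\nu^2\fint_\O|\n\sqrt m|^2\in[0;+\infty].\]
We compare the \emph{stationary loss} and the \emph{optimal loss},
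\[\bar E_\e:=\inf_{\mathcal Z}G,\qquad E_\e:=\text{any limit point of }\ b^2-\frac{\mathcal V_T}T\ \text{ as }T\to\infty.\]
Every statement about $E_\e$ holds for all limit points and all initial data.

\subsubsection{An existence and stabilisation result}
\begin{theorem}[Existence, and stabilisation for $k\ge2$]\label{Th:Stab}
Let $n\ge1$ and $k>1$.
\begin{enumerate}
\item For every $T>0$, problem \eqref{P} has an optimal strategy. Every optimal strategy is given by $\alpha=\n u/\e$, where $(u,\eta,m,\theta)$ is a classical solution of \eqref{MFC} with $m,\theta>0$.
\item If $k\ge2$, there is $C$ independent of $T$ such that every optimal strategy satisfies
\[|\mathcal V_T-(k-1)T|+\iint_{Q_T}\Big(|\theta-(k-1)|^2+|\sqrt m-1|^2+|\alpha|^2m\Big)\le C.\]
\end{enumerate}
\end{theorem}

\subsubsection{Failure of the ergodic description}
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $(\O,d,\nu,k)$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. A \emph{velocity field} of $m$ is a bounded Borel field $v$ such that $m$, extended by zero, solves $\partial_tm+\n\cdot(mv)=0$ in $(0;T)\times\R^n$. Our main result is the following.

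\begin{theorem}[Scaling laws in dimensions two and three]\label{Th:Main}
Let $n\in\{2,3\}$, $1<k<2$ and $L:=|\ln\e|$. For every $\O,d,\nu$ there is $\e_0>0$ such that, for $\e\le\e_0$,
\begin{align}
&\bar E_\e\asymp L^{-3},&&\e^{2/5}L^{-7/5}\lesssim E_\e\lesssim\e^{2/5}&&\text{if }n=2,\label{law2}\\
&\bar E_\e\asymp\e^{7/13},&&E_\e\asymp\e^{3/5}L^{2/5}&&\text{if }n=3.\label{law3}
\end{align}
The upper bounds on $E_\e$ are achieved by strategies that are time-periodic for $t\ge1$. Moreover, for $T$ large enough, every velocity field $v$ of every optimal density $m$ satisfies
\begin{equation}\label{speed}
\av{|v|m}\gtrsim\e^{-3/10}L^{-7/4}\quad\text{if }n=2,\qquad\av{|v|m}\gtrsim\e^{-1/5}L^{1/5}\quad\text{if }n=3.
\end{equation}
\end{theorem}

In particular $E_\e/\bar E_\e\to0$ as $\e\to0$. In dimension one, which is the setting of the main theorems of \cite{LMN}, the gain from moving stays bounded away from zero.

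\begin{theorem}[A uniform gap in dimension one]\label{Th:1D}
Let $1<k<2$, $d,\nu>0$ and $\O=(0;\ell)$ with
\begin{equation}\label{long}
\ell>\frac2{k-1}\sqrt{\frac{dk^3}3}.
\end{equation}
There are $\delta_0,\e_0>0$ such that $E_\e\le\bar E_\e-\delta_0$ for all $\e\le\e_0$. This bound is achieved by a single strategy, which is time-periodic for $t\ge1$.
\end{theorem}

\begin{corollary}[Non-stabilisation]\label{Cor}
In the setting of Theorem \ref{Th:Main} or Theorem \ref{Th:1D}, for every small $\e$ there are $\delta>0$ and $\sigma_\e<1$ such that any optimal trajectories $(m_T,\theta_T)$ satisfy
\[\limsup_{T\to\infty}\frac1T\Big|\Big\{t\in(0;T):\ \operatorname{dist}_{L^1\times L^1}\big((m_T(t),\theta_T(t)),\mathcal Z\big)\le\delta\Big\}\Big|\le\sigma_\e.\]
If $n\in\{2,3\}$, then $\sigma_\e\to0$ as $\e\to0$. Thus, in each dimension $n\le3$, optimal trajectories stabilise for all $(\O,d,\nu,\e)$ if and only if $k\ge2$.
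\end{corollary}

\subsubsection{Some comments and heuristics on Theorem \ref{Th:Main}}
The yield $b^2$ is obtained with the effort $m\equiv b$. When $k<2$ the fleet is too large for this, and the planner has to make the surplus as harmless as possible. The idea of gathering it in a sacrificed zone appears, at a formal level, in \cite[Section 1.2.3]{LMN}. The question is whether this zone should stay in place.

Take $n=2$. Keeping the surplus in a pack of radius $r$ costs $\e/r^2$. However dense it is, a pack at rest catches an amount comparable to the capacity of a disc of radius $r$, which is at best $q\approx1/L$. The planner offsets this catch by reducing the effort in a region of area $q$. In that region $|z|\approx q$, and the loss is $q^3\approx L^{-3}$.

Now let the pack run along a grid of mesh $h$, once in each diffusion time $h^2$. Its speed is of order $h^{-3}$. The catch is spread over a region of size one, so the rest of the fleet can offset it up to an error $|z|\approx h^2$. The loss is $h^4+\e h^{-6}$, and $h=\e^{1/10}$ gives $\e^{2/5}$. The gain is due to the delay with which the fish respond to the fleet, and it cannot be seen in a static formulation.

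\subsection{Structure of the paper}
Theorem \ref{Th:Main} is proved in Section \ref{Se:Main}. Theorem \ref{Th:1D} is proved in Section \ref{Se:1D} by a different method. Section \ref{Se:Stab} contains the proofs of Corollary \ref{Cor} and of Theorem \ref{Th:Stab}(2). Theorem \ref{Th:Stab}(1) is proved in Appendix \ref{Ap}, independently of the rest.

\subsection{Bibliographical references}
\subsubsection{Harvesting Mean Field Games and Control}
The closest work is \cite{LMN}, whose theorems concern only the ergodic system. For the competitive game, convergence to the ergodic system was proved by Kobeissi, Mazari-Fouquer \& Ruiz-Balet \cite{KMR} for small fishing pressure. Lamonaca, Mazari-Fouquer \& Nadin \cite{LMN2} proved it under a condition that holds for every constant $k>1$; see also the local turnpike result of Aihara \& Makida \cite{AM}. Hence, in the lakes of Corollary \ref{Cor}, selfish fishermen settle down while coordinated ones do not. Static harvesting problems with a constraint on the total effort are studied in \cite{MRB}.

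\subsubsection{Long-time behaviour of Mean Field systems}
Convergence under the Lasry-Lions monotonicity condition goes back to \cite{CLLP}. Without monotonicity, Cirant \cite{Cir} obtained oscillating solutions by bifurcation. Masoero \cite{Mas} constructed potential games whose long-run value differs from the stationary one; see also \cite{CM}. We follow him in deducing non-convergence from such a gap. Here the coupling is imposed by the biology, the Hamiltonian is the standard quadratic one, and the size of the gap is determined.

\subsubsection{Periodic harvesting and moving traps}
Pulse fishing is a classical theme for age-structured stocks \cite{Han}, and a single travelling harvester is studied in \cite{BU}. Tzou \& Kolokolnikov \cite{TK} analyse a small rotating trap by matched asymptotics, with the aim of minimising the capture time. Testing a steady control against sinusoidal perturbations is the frequency criterion of Bittanti, Fronza \& Guardabassi \cite{BFG}. In Section \ref{Se:1D} we combine it with an idea used by Mazari \cite{Maz} for bang-bang properties: at high frequency, the gradient term dominates the second variation of a bilinear control problem.

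\subsection{Open problems}
\begin{enumerate}
\item We do not determine the power of the logarithm in $E_\e$ when $n=2$.
\item Our periodic strategies are not claimed to be exact optimisers. We do not know whether $\mathcal V_T/T$ converges, or whether optimal trajectories are asymptotically periodic.
\end{enumerate}

\section{Scaling laws: proof of Theorem \ref{Th:Main}}\label{Se:Main}
\subsection{Strategy of proof and set-up}
One construction gives the four upper bounds (Section \ref{Se:Up}), and one inequality gives the four lower bounds and \eqref{speed} (Section \ref{Se:Low}). We first collect some facts that hold in every dimension.

A positive classical solution of \eqref{RD} with $\fint m=1$ satisfies
\begin{equation}\label{id1}
\fint\theta m=b^2-\fint z^2-\frac{\rm d}{{\rm d}t}\fint\theta,\qquad
\frac{\rm d}{{\rm d}t}\fint\ln\theta=d\fint|\n\ln\theta|^2+k-1-\fint\theta.
\end{equation}
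By comparison, $\theta(t)\le k+1/t$. For an optimal strategy, $v_*:=\alpha-\nu\n m/m$ is a velocity field of $m$. Expanding the square gives
\begin{equation}\label{id2}
\fint|\alpha|^2m=\fint|v_*|^2m+4\nu^2\fint|\n\sqrt m|^2+2\nu\frac{\rm d}{{\rm d}t}\fint m\ln m.
\end{equation}
Since $\fint\theta$ and $\fint m\ln m$ are non-negative at time $T$, optimal trajectories satisfy
\begin{equation}\label{budget}
\frac1T\int_0^TG(m(t),\theta(t))\,dt+\frac\e2\av{|v_*|^2m}\le b^2-\frac{\mathcal V_T}T+\frac1T\fint(\theta_0+\e\nu\,m_0\ln m_0).
\end{equation}

Let now $m\ge0$ be H\"older continuous and time-periodic, with $\fint m=1$. Since $\av{k-m}>0$, the zero state of the logistic equation is linearly unstable. The equation therefore has a unique positive periodic solution, which attracts every positive solution uniformly \cite[Section 28]{Hess}. By the maximum principle and \eqref{id1}, this solution satisfies
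\begin{equation}\label{per}
0<\theta\le k,\qquad\av\theta\ge k-1,\qquad\av{\theta m}=b^2-\av{z^2}.
\end{equation}

\begin{lemma}\label{Le:Per}
Let $m$ be a positive, Lipschitz, time-periodic density with $\fint m=1$. Assume that it solves the Fokker-Planck equation with a bounded periodic drift $\alpha$, and let $\theta$ be the associated periodic solution. Then $E_\e\le\av{z^2}+\frac\e2\av{|\alpha|^2m}$.
\end{lemma}
\begin{proof}
For $t\le1$, use the density $\tilde m=(1-t)m_0+tm(1)$ and the bounded drift $(\n\phi+\nu\n\tilde m)/\tilde m$, where $-\Delta\phi=m(1)-m_0$. For $t\ge1$, use $(m,\alpha)$. The fish density approaches the periodic one, and \eqref{per} gives the result.
\end{proof}

Let $P_s=e^{sd\Delta}$ be the Neumann heat semigroup. Its kernel satisfies the Gaussian bounds \cite{GSC,Wang}
\begin{equation}\label{gauss}
C^{-1}(s\wedge1)^{-n/2}e^{-C|x-y|^2/s}\le p_s(x,y)\le C(s\wedge1)^{-n/2}e^{-|x-y|^2/(Cs)}.
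\end{equation}
Thus $\|P_s\|_{L^1\to L^2}=\|P_s\|_{L^2\to L^\infty}\lesssim(s\wedge1)^{-n/4}$. Set $\kappa:=4C^2$. If $h\le1$, $s\le2h^2$ and $|x-x'|\le h$, then \eqref{gauss} gives $p_s(x,y)\lesssim s^{-n/2}h^np_{\kappa h^2}(x',y)$. Averaging in $x'$, we obtain
\begin{equation}\label{harnack}
P_sf(x)\lesssim s^{-n/2}\int_{\O\cap B_h(x)}P_{\kappa h^2}f\qquad(f\ge0,\ x\in\overline\O,\ s\le2h^2,\ h\le1).
\end{equation}
In the rest of this section, $n\in\{2,3\}$ and $\frac12<b<1$.

\subsection{Upper bounds: resting and sweeping packs}\label{Se:Up}
Fix a closed cube $K\subset\O$ with sides parallel to the axes. We use three small lengths with $2r\le\rho\le h$. If $n=2$ we set $q:=1/\ln(\rho/r)$. If $n=3$ we always take $\rho=2r$ and set $q:=r$. The centre $\gamma(t)$ of the pack is chosen in one of two ways.
\begin{itemize}
\item[(R)] \emph{Resting pack.} The curve $\gamma$ is constant, equal to the centre of $K$.
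\item[(S)] \emph{Sweeping pack.} The grid graph with vertices $h\mathbb Z^n\cap K$ is connected, so it has a closed walk using every edge exactly twice. This walk has length $\asymp h^{1-n}$. We let $\gamma$ run along it at constant speed, with period $h^2$, and we define $1/\rho$ to be this speed. Thus $\rho\asymp h^{n+1}$.
\end{itemize}
In both cases $\gamma$ is $h^2$-periodic and $|\dot\gamma|\le1/\rho$.

\begin{proposition}\label{Pr:Up}
There is $c_0\in(0;1)$ with the following property. Assume $h\le c_0$, and assume $q\le c_0h^n$ in case {\rm(R)} and $q\le c_0$ in case {\rm(S)}. Then there is $(m,\alpha,\theta)$ as in Lemma \ref{Le:Per} with
\[\av{|\alpha|^2m}\lesssim r^{-2},\qquad
\av{z^2}\lesssim q\rho^2+\begin{cases}q^2h^{4-n}&\text{in case {\rm(R)}},\\ q^2\rho h&\text{in case {\rm(S)}},\ n=2,\\ q^2\rho\ln(h/\rho)&\text{in case {\rm(S)}},\ n=3.\end{cases}\]
In case {\rm(R)}, $(m,\theta)$ is an equilibrium and $\alpha=\nu\n m/m$.
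\end{proposition}

\begin{proof}
Fix $\varphi\in C_c^\infty(B_1)$ with $\int\varphi^2=1$, and let $\mu(t,x):=r^{-n}\varphi^2((x-\gamma(t))/r)$. For $a$ in the closed convex set $\mathcal A:=\{a\in C^1(\overline\O):0\le a\le b/2\}$, define
\[m:=b-a+M\mu,\qquad M:=(1-b)|\O|+\int_\O a\in(0;|\O|).\]
Then $m\ge b/2$ and $\fint m=1$. Let $\theta$ be the positive periodic solution, and let $c:=M\mu\theta$ be the catch of the pack. We will choose the reduction of effort $a$ so that it offsets $c$. The implicit constants in this proof do not depend on $a$ or $c_0$.

\emph{Step 1: the catch of the pack.}
Let $\zeta\ge0$ be compactly supported in $\O$ and let $I$ be a time interval. Testing the equation of $\theta$ with $\zeta$ and using $0\le\theta\le k$, we get
\begin{equation}\label{test}
\int_I\int c\,\zeta\lesssim\sup_t\|\zeta(t)\|_{L^1}+\int_I\int\big(|\partial_t\zeta|+|\Delta\zeta|+\zeta\big).
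\end{equation}
Choose a smooth non-decreasing $Z$, equal to $0$ on $(-\infty;0]$ and to $1$ on $[1;\infty)$, and take
\[\zeta(t,x)=Z\left(\frac{\ln(\rho/|x-\gamma(t)|)}{\ln(\rho/r)}\right).\]
Then $\zeta=1$ on the support of $c$, and
\[\|\Delta\zeta\|_{L^1}\lesssim q,\qquad\|\n\zeta\|_{L^1}\lesssim q\rho,\qquad\|\zeta\|_{L^1}\lesssim q\rho^2.\]
For $n=3$ this follows by scaling. For $n=2$ it follows from $|\Delta\zeta|\lesssim q^2|x-\gamma|^{-2}$ and $|\n\zeta|\lesssim q|x-\gamma|^{-1}$ on the annulus $r\le|x-\gamma|\le\rho$. Since $|\dot\gamma|\le1/\rho$, we obtain
\begin{equation}\label{catch}
\int_I\int c\lesssim q(|I|+\rho^2),\qquad\text{and in particular}\qquad\av c\lesssim q.
\end{equation}

Let $N(\sigma):=\sup_{t,x}\int_t^{t+\sigma^2}\int_{B_\sigma(x)}c$. We claim that
\begin{equation}\label{N}
N(\sigma)\lesssim\sigma^n\ \text{ for }\sigma\le h,\qquad
N(\sigma)\lesssim\begin{cases}q\sigma^2&\text{in case (R)}\\ q\rho\sigma&\text{in case (S)}\end{cases}\ \text{ for }\rho\le\sigma\le h.
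\end{equation}
Only balls that meet the support of $c$ matter, and their doubles lie in $\O$. The first bound is then \eqref{test} with a time-independent cut-off. The bound in case (R) is \eqref{catch}. In case (S), the support of $c(t)$ meets $B_\sigma(x)$ only if $\gamma(t)\in B_{2\sigma}(x)$, and this ball meets a bounded number of edges. Within one period these times are covered by a bounded number of intervals of length $4\sigma\rho$. We apply \eqref{catch} to each of them.

Finally, let $H(s):=\sup_{t,x}\int_{t-s}^{t+s}P_sc(t')(x)\,dt'$. Covering $\O$ by a lattice of balls of radius $\sqrt s$ and using \eqref{gauss} gives the first of the following bounds. The semigroup property gives the second:
\begin{equation}\label{H}
H(s)\lesssim s^{-n/2}N(\sqrt s)\ \text{ for }s\le h^2,\qquad H(s)\le\frac{2s}{h^2}H(h^2)\ \text{ for }s\ge h^2.
\end{equation}

\emph{Step 2: choice of $a$.}
Let $\bar c$ be the time average of $c$, and set $\Phi(a):=b^{-1}P_{h^2}\bar c$. By \eqref{N} and \eqref{H},
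\[0\le\Phi(a)\lesssim h^{-n-2}N(h)\lesssim c_0\]
in both cases. Hence $\Phi(\mathcal A)\subset\mathcal A$ if $c_0$ is small. The map $a\mapsto\theta$ is continuous for the uniform norm. This follows from parabolic estimates and the uniqueness of the positive periodic solution, since \eqref{per} excludes the limit $0$. So $\Phi$ is continuous, and its range is precompact because $P_{h^2}$ is smoothing. By Schauder's theorem we can fix $a\in\mathcal A$ such that
\[ba=P_{h^2}\bar c.\]

\emph{Step 3: a rough bound on $z$.}
We have $|z|\le b$ and
\begin{equation}\label{eqz}
\partial_tz-d\Delta z+\theta z=c-a\theta.
\end{equation}
Multiply by $z$ and use $b\av a=\av c\lesssim q$ and $\int c(t)\lesssim1$. This gives
\[\av{d|\n z|^2+\theta z^2}\lesssim q,\qquad\frac{\rm d}{{\rm d}t}\fint z^2\lesssim1.\]
The function $t\mapsto\fint\theta$ has a bounded derivative, period $h^2$ and mean at least $k-1$. Thus $\fint\theta\ge(k-1)/2$ at all times if $c_0$ is small. Since
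\[\Big(\fint z\Big)^2\fint\theta\le2\fint\theta z^2+2k\fint\Big(z-\fint z\Big)^2,\]
the Poincar\'e-Wirtinger inequality yields $\av{z^2}\lesssim q$. Consequently $\sup_t\fint z^2\lesssim q+h^2\lesssim c_0$.

\emph{Step 4: the sharp bound on $z$.}
For $h^2$-periodic $f$, write $\|f\|:=\av{f^2}^{1/2}$ and
\[\mathcal R_\beta f(t):=(\partial_t-d\Delta+\beta)^{-1}f(t)=\int_0^\infty e^{-\beta s}P_sf(t-s)\,ds.\]
Since $\theta=b-z$, equation \eqref{eqz} reads
\[z=\mathcal R_b(c-P_{h^2}\bar c)+\mathcal R_b(az)+\mathcal R_b(z^2).\]
We have $\|\mathcal R_b(az)\|\le\frac12\|z\|$. As $s^{-n/4}$ is integrable at $0$, Step 3 gives
\[\|\mathcal R_b(z^2)\|\lesssim\sup_t\|z(t)\|_{L^2}\,\|z\|\lesssim\sqrt{c_0}\,\|z\|.\]
For $c_0$ small, it follows that $\|z\|\le4\|\mathcal R_b(c-P_{h^2}\bar c)\|$.

Expand $c$ in time frequencies $\omega\in2\pi h^{-2}\mathbb Z$ and in eigenfunctions of $-d\Delta$, with eigenvalues $\lambda\ge0$. The inequalities
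\[\frac1{|i\omega+\lambda+b|}\le\frac2{|i\omega+\lambda+h^{-2}|}\quad(\omega\ne0),\qquad\frac{1-e^{-h^2\lambda}}{\lambda+b}\le\frac2{\lambda+h^{-2}}\]
show that $\|z\|\le8\|\mathcal Rc\|$, where $\mathcal R:=\mathcal R_{h^{-2}}$. Now
\[\mathcal R^*\mathcal Rc(t)=\frac12\int_0^\infty e^{-s/h^2}\int_{t-s}^{t+s}P_sc(t')\,dt'\,ds.\]
Since $c\ge0$, we deduce from \eqref{catch} and \eqref{H} that
\[\|z\|^2\lesssim\av c\int_0^\infty e^{-s/h^2}H(s)\,ds\lesssim q\left(\int_0^h\sigma^{1-n}N(\sigma)\,d\sigma+h^{2-n}N(h)\right).\]
Splitting the integral at $\sigma=\rho$ and using \eqref{N} gives the stated bounds on $\av{z^2}$.

\emph{Step 5: the cost.}
The density $m$ solves the Fokker-Planck equation with $\alpha:=(M\mu\dot\gamma+\nu\n m)/m$. By the spectral theorem,
\[\int|\n a|^2\lesssim h^{-2}\int\bar c\,P_{h^2}\bar c=h^{-2}b\int\bar c\,a\lesssim h^{-2}.\]
Therefore
\[\int|\alpha|^2m\lesssim|\dot\gamma|^2+\int|\n a|^2+\int|\n\sqrt\mu|^2\lesssim r^{-2}.\]
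In case (R), $m$ does not depend on time, and by uniqueness neither does $\theta$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{Th:Main}]
The quantity $\av{z^2}+\frac\e2\av{|\alpha|^2m}$ bounds $\bar E_\e$ in case (R). By Lemma \ref{Le:Per}, it bounds $E_\e$ in case (S). The following choices satisfy the assumptions of Proposition \ref{Pr:Up} for small $\e$, and give a loss of at most the order shown.
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{Case}&\text{Parameters}&\text{Loss}\\\hline
\text{(R)},\ n=2&r=\e^{1/4},\ \rho=\e^{1/8},\ q=8/L,\ h=(q/c_0)^{1/2}&q^3\asymp L^{-3}\\
\text{(R)},\ n=3&r=\e^{3/13},\ h=(r/c_0)^{1/3}&r^{7/3}+\e r^{-2}\asymp\e^{7/13}\\
\text{(S)},\ n=2&h=\e^{1/10},\ r=e^{-1/c_0}\rho\asymp h^3&h^4+\e h^{-6}\asymp\e^{2/5}\\
\text{(S)},\ n=3&h=(\e/L)^{1/20},\ r=\rho/2\asymp h^4&r^3L+\e r^{-2}\asymp\e^{3/5}L^{2/5}
\end{array}\]
\end{proof}

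\subsection{Lower bounds: a slow fleet depletes the lake}\label{Se:Low}
We now consider either an optimal trajectory $(m,\theta)$ with one of its velocity fields $v$, or an equilibrium, seen as a constant trajectory on $(0;T)$ with $v=0$. Let $R\ge2$ be any number such that $\av{|\n\sqrt m|^2}\le R^2$, and set
\[D:=\av{z^2}^{1/2},\qquad S:=\av{|v|m},\qquad A_h:=h^n(1+hS),\qquad\Gamma:=\begin{cases}\ln R&\text{if }n=2,\\R&\text{if }n=3.\end{cases}\]
Up to a constant, $A_h$ bounds the mean volume that comes within distance $h$ of a fisherman during a time $h^2$. The number $1/\Gamma$ is of the order of the capacity of a ball of radius $1/R$.

\begin{proposition}\label{Pr:Low}
Let $T$ be larger than a constant depending only on $k$ and $\fint\theta(0)$. There are numbers $D_h\ge0$, $0<h\le1$, with
\begin{equation}\label{LP}
D_h\lesssim D,\qquad\int_0^1D_h^2\,\frac{dh}h\lesssim D^2,
\end{equation}
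such that, for all $h\in[1/R;1]$,
\begin{equation}\label{key}
1\lesssim h^{-n/2}D+\Gamma A_h+\Gamma A_h^{1/2}h^{-2}D_h.
\end{equation}
\end{proposition}

\begin{proof}
We write the fish equation as
\[\partial_tz-d\Delta z=f-b^2,\qquad f:=m\theta+z^2\ge0.\]
It will only be used after applying the heat semigroup, so weak solutions cause no difficulty.

\emph{Step 1: the local averages of $f$ are close to $b^2$.}
Fix a non-negative $\chi\in C_c^\infty((-3;3))$ of integral one that is positive on $[-2;2]$, and let $\chi_h(t):=h^{-2}\chi(t/h^2)$. Extend $z$ by zero for $t\notin[0;T]$. With $*$ denoting convolution in time, set
\[Z_h:=h^2(\partial_t-d\Delta)\big(\chi_h*P_{\kappa h^2}z\big),\qquad D_h^2:=\frac1T\int_\R\fint Z_h^2.\]
The map $z\mapsto Z_h$ has the multiplier $h^2(i\omega+\lambda)\hat\chi(h^2\omega)e^{-\kappa h^2\lambda}$. Its modulus is $\lesssim\min(y,1/y)$ with $y=h^2(|\omega|+\lambda)$, so \eqref{LP} follows from Plancherel's theorem. For $t\in[3;T-3]$ we have
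\begin{equation}\label{F}
F_h:=\chi_h*P_{\kappa h^2}f=b^2+h^{-2}Z_h.
\end{equation}

\emph{Step 2: the fishermen see a deficit of order one.}
Let $I$ be the union of those intervals $I_j:=[jh^2;(j+1)h^2]$ that lie in $[3;T-3]$. By \eqref{id1},
\[\av{mz}=b-\av{m\theta}\ge b(1-b)-\frac1T\fint\theta(0).\]
Since $z\le1$ and $|(0;T)\setminus I|\le8$, we get $\frac1T\int_I\fint mz\ge\frac12b(1-b)>0$ for large $T$. This is where $k<2$ is used.

Let $\phi=\sqrt m$. At each time, the Cauchy-Schwarz inequality gives
\[\|m-P_sm\|_{L^1}\le\iint p_s(x,y)|\phi^2(x)-\phi^2(y)|\le2\|\phi\|_{L^2}\Big(2\int\phi(\phi-P_s\phi)\Big)^{1/2}\lesssim\sqrt s\,\|\n\phi\|_{L^2}.\]
Moreover $|z|\le2$ for $t\ge1$. Take $s:=c_1R^{-2}$, where $c_1\le1$ is a small constant. Then $s\le h^2$ and
\begin{equation}\label{deficit}
\frac1T\int_I\fint m\,P_sz\gtrsim1.
\end{equation}

\emph{Step 3: the deficit along one path.}
Let $\gamma:[0;T]\to\overline\O$ be absolutely continuous. Let $U_j$ be the set of points of $\O$ at distance less than $h$ from $\gamma(I_j)$, and let $U:=\bigcup_jI_j\times U_j$. The set $U_j$ is covered by $1+h^{-1}\int_{I_j}|\dot\gamma|$ balls of radius $2h$, so
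\begin{equation}\label{tube}
|U|\lesssim h^n\Big(T+h\int_0^T|\dot\gamma|\Big).
\end{equation}
Duhamel's formula gives
\[P_sz(t)\le P_{s+h^2}z(t-h^2)+\int_0^{h^2}P_{s+\sigma}f(t-\sigma)\,d\sigma.\]
For $t\in I_j$, we evaluate this at $\gamma(t)$ and use \eqref{harnack}:
\[P_sz(t)(\gamma(t))\lesssim h^{-n/2}\|z(t-h^2)\|_{L^2}+\int_0^{h^2}(s+\sigma)^{-n/2}\int_{U_j}P_{\kappa h^2}f(t-\sigma)\,dx\,d\sigma.\]
We have $\int_0^{h^2}(s+\sigma)^{-n/2}d\sigma\lesssim\Gamma$. Since $f\ge0$ and $\chi>0$ on $[-2;2]$, we also have, at every $x$,
\[\int_{I_{j-1}\cup I_j}P_{\kappa h^2}f\,dt\lesssim\int_{I_j}F_h\,dt.\]
Integrating in $t\in I_j$, summing over $j$ and using \eqref{F}, we obtain
\begin{equation}\label{path}
\frac1T\int_IP_sz(t)(\gamma(t))\,dt\lesssim h^{-n/2}D+\frac\Gamma T\iint_UF_h\lesssim h^{-n/2}D+\Gamma\frac{|U|}T+\Gamma\Big(\frac{|U|}T\Big)^{1/2}h^{-2}D_h.
\end{equation}

\emph{Step 4: averaging over paths.}
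We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a narrowly continuous curve of probability measures that solves the continuity equation with a square-integrable field $v$ is the family of marginals of a random absolutely continuous solution of $\dot\gamma=v(t,\gamma)$. We apply it to $m/|\O|$. The random path stays in $\overline\O$ and satisfies $\mathbb E\int_0^T|\dot\gamma|=TS$. By \eqref{tube}, $\mathbb E|U|\lesssim TA_h$. The expectation of the left-hand side of \eqref{path} is the left-hand side of \eqref{deficit}, so Jensen's inequality gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{Th:Main}]
For $h\ge1/R$ we have $h^{2-n}\lesssim\Gamma$, and hence $h^{-n/2}\lesssim\Gamma A_h^{1/2}h^{-2}$. By \eqref{LP} and \eqref{key}, there is thus a constant $c_2>0$ such that
\begin{equation}\label{simple}
h\in[1/R;1]\ \text{ and }\ \Gamma A_h\le c_2\quad\Longrightarrow\quad D^2\gtrsim\frac{h^4}\Gamma.
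\end{equation}

\emph{Equilibria.}
Here $S=0$. For large $R$ we take $h=(c_2/\Gamma)^{1/n}$ and get $G\ge D^2\gtrsim\Gamma^{-1-4/n}$. If $n=2$, we may assume $G\le1$ and take $R=1/\e$, which gives $G\gtrsim L^{-3}$. If $n=3$, we may assume $G\le\e^{7/13}$ and take $R=\nu^{-1}\e^{-3/13}$, which gives $G\gtrsim R^{-7/3}\asymp\e^{7/13}$.

\emph{Optimal trajectories, $n=2$.}
Let $T$ be large. By \eqref{budget} and the upper bound on $E_\e$, we have $D^2\lesssim\e^{2/5}$ and we can take $R=1/\e$, so that $\Gamma=L$. We may assume $S\le1/\e$, since this holds for $v=v_*$ and since \eqref{speed} is obvious otherwise. Let $S':=\max(S,L)$ and $h:=(c_2/(2LS'))^{1/3}$. For small $\e$ we have $h\in[\e;1]$ and $hS'\ge1$, so $\Gamma A_h\le c_2$. By \eqref{simple},
\[D^2\gtrsim L^{-7/3}(S')^{-4/3}.\]
Together with $D^2\lesssim\e^{2/5}$, this gives $S'\gtrsim\e^{-3/10}L^{-7/4}$. Hence $S'=S$ and \eqref{speed} holds. For $v=v_*$, Young's inequality shows that the left-hand side of \eqref{budget} is at least
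\[D^2+\frac\e2S^2\gtrsim\big(L^{-7/3}S^{-4/3}\big)^{3/5}\big(\e S^2\big)^{2/5}=\e^{2/5}L^{-7/5}.\]
Letting $T\to\infty$ proves \eqref{law2}.

\emph{Optimal trajectories, $n=3$.}
By \eqref{budget} and the upper bound, for large $T$ we can take $R=C(L/\e)^{1/5}$, with $C$ large enough that also $\av{|v_*|m}\le R$. Moreover $D^2\lesssim LR^{-3}$. As before, we may assume $S\le R$. For $R^{-3/4}\le h\le R^{-2/3}$,
\[h^{-3/2}D\lesssim L^{1/2}R^{-3/8},\qquad\Gamma A_h\le R^{-1}+R^{-2/3}.\]
Both bounds tend to $0$ with $\e$. For all these $h$, \eqref{key} therefore gives
\[D_h^2\gtrsim\frac{h^4}{R^2A_h}\ge\frac1{R^2(R^{3/4}+S)}.\]
We integrate against $dh/h$ and use \eqref{LP} and $\ln R\asymp L$ to get
\[D^2\gtrsim\frac L{R^2(R^{3/4}+S)}.\]
Since $D^2\lesssim LR^{-3}$, this forces $S\gtrsim R$, which is \eqref{speed}. Since $S\le R$, it also gives $D^2\gtrsim LR^{-3}\asymp\e^{3/5}L^{2/5}$, and \eqref{law3} follows from \eqref{budget}.
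\end{proof}

\section{The one-dimensional case: proof of Theorem \ref{Th:1D}}\label{Se:1D}
\subsection{Strategy of proof and set-up}
We solve the stationary problem with $\e=0$ among measures. We then show that the multiplier of the mass constraint is negative, and deduce that fast oscillations of the effort increase the yield.

Let $H:=W^{1,2}((0;\ell))$, and let $(\cdot,\cdot)$ be the bilinear pairing between $H'$ and $H$. The space $H$ is an algebra, compactly embedded in $C([0;\ell])$. Consider all pairs $(m,\theta)$ where $m$ is a non-negative measure of mass $\ell$ on $[0;\ell]$, $\theta\in H$, $0\le\theta\le k$, and
\begin{equation}\label{weak}
d\int\theta'\zeta'+\int\theta\zeta\,dm=\int\theta(k-\theta)\zeta\qquad\text{for all }\zeta\in H.
\end{equation}
These functions $\theta$ are bounded in $H$, so the set of pairs is compact for weak convergence of $m$ and uniform convergence of $\theta$. Fix a pair that minimises $\fint z^2$, and call the minimum $e_0$. Then $e_0\le\bar E_\e$ for all $\e$. Comparing with the pair $(1,k-1)$, we find
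\begin{equation}\label{yield}
k-1\le\frac1\ell\int\theta\,dm=b^2-e_0\le b^2.
\end{equation}
In particular $\theta\not\equiv0$. Also $z\not\equiv0$, because $b>b^2$.

\begin{lemma}\label{Le:Dirac}
The function $\theta$ is Lipschitz and positive, and $m$ is not a single Dirac mass.
\end{lemma}
\begin{proof}
Extend $\theta'$ by zero outside $[0;\ell]$. Its derivative is the measure $d^{-1}\theta(m-k+\theta)$ on $[0;\ell]$, so $\theta'$ is bounded. If $\theta(x_0)=0$, then $\theta'$ has no jump at $x_0$ and so vanishes there. It follows that $\theta(x)\le C|x-x_0|\max_{[x_0;x]}\theta$, and $\theta=0$ near $x_0$. By connectedness $\theta\equiv0$, a contradiction.

Suppose $m=\ell\delta_{x_0}$. The function $\frac d2(\theta')^2+\frac k2\theta^2-\frac13\theta^3$ is constant on each side of $x_0$. At an endpoint different from $x_0$ we have $\theta'=0$, so these constants are at most $k^3/6$. Hence $d|\theta'|\le\sqrt{dk^3/3}$. Now $\int\theta\,dm$ is the jump of $d\theta'$ at $x_0$, so it is at most $2\sqrt{dk^3/3}$. This contradicts \eqref{long} and \eqref{yield}.
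\end{proof}

Let $\mathcal L:=-d\partial_x^2+m+2\theta-k:H\to H'$. Testing \eqref{weak} with $y\zeta/\theta$ gives
\[(\mathcal Ly,\zeta)=d\int\theta^2(y/\theta)'(\zeta/\theta)'+\int\theta y\zeta.\]
So $\mathcal L$ is symmetric and coercive on $H$. It is conjugate to a regular Sturm-Liouville operator with Neumann conditions and positive potential, so its Green function is positive. Hence $\eta:=\mathcal L^{-1}m$ is positive. We set $V:=\theta(1-\eta)$.

Given $\omega>0$, let $X$ be the space of $2\pi/\omega$-periodic functions in $W^{1,2}_{\rm loc}(\R;H)\cap W^{2,2}_{\rm loc}(\R;H')$, and let $Y$ be that of such functions in $W^{1,2}_{\rm loc}(\R;H')$. By Fourier series, $\partial_t+\mathcal L:X\to Y$ is an isomorphism. The product is continuous from $Y\times X$ to $Y$. By the implicit function theorem, for $p$ small in $Y$ the equation
\begin{equation}\label{eqy}
\partial_ty+\mathcal Ly=-p(\theta+y)-y^2
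\end{equation}
has a unique small solution $y\in X$, which depends smoothly on $p$. Since $X\subset L^\infty$, the function $\theta+y$ is a positive periodic solution of the logistic equation with effort $m+p$. Its yield is $\mathcal Y(p):=\fint_{\rm per}(m+p,\theta+y)\,dt$, where $\fint_{\rm per}$ is the average over one period. Testing \eqref{eqy} with $\eta$ gives
\begin{equation}\label{expansion}
\mathcal Y(p)-\mathcal Y(0)=\fint_{\rm per}\Big[\big(p,V+(1-\eta)y\big)-\int\eta y^2\Big]dt.
\end{equation}

\subsection{Sign of the multiplier}
\begin{lemma}\label{Le:Sign}
Let $\bar\lambda:=\max V$. Then $V=\bar\lambda$ on the support of $m$, and $\bar\lambda<0$.
\end{lemma}
\begin{proof}
Let $m'\ge0$ have mass $\ell$, and take $p=s(m'-m)$ with $s>0$ small. By uniqueness $y$ does not depend on time. Testing the equation of $\theta+y$ with $(\theta+y-k)_+$ shows that $\theta+y\le k$. So $(m+p,\theta+y)$ is a competitor, and $\mathcal Y(p)\le\mathcal Y(0)$. By \eqref{expansion}, $\int V\,dm'\le\int V\,dm$. This proves the first claim.

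Since $\mathcal L1=m-2z$ and $\mathcal L\theta=\theta^2$, we have
\[\mathcal L(1-\eta)=-2z,\qquad\mathcal Lz=bm-\theta(k-\theta)-2z^2.\]
The symmetry of $\mathcal L$ gives
\[-2\int\eta z^2=b\int(1-\eta)\,dm-\int V(k-\theta)\ge\bar\lambda\left(b\int\frac{dm}\theta-\int(k-\theta)\right).\]
The left-hand side is negative. By Jensen's inequality and \eqref{yield}, $b\int\theta^{-1}dm\ge\ell/b>\ell$. Testing \eqref{weak} with $1/\theta$ gives $\int(k-\theta)\le\ell$. The bracket is thus positive, and $\bar\lambda<0$.
\end{proof}

\subsection{High-frequency perturbations}
There is a bounded Borel function $g$ such that $\int g\,dm=0$ and the measure $\theta gm$ is not a function of $H$. Indeed, by Lemma \ref{Le:Dirac} we can split $[0;\ell]$ into two intervals of positive mass, and take $g$ equal to a non-zero constant on each, with $\int g\,dm=0$. If $\theta gm\in H$ for this choice, then $m$ has a continuous positive density on some interval. We then take instead a non-zero step function supported inside that interval, with $\int g\,dm=0$.

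Let $p:=s\cos(\omega t)gm$. For small $s$, the measure $m+p(t)$ is non-negative and has mass $\ell$. We have $y=s\operatorname{Re}(\xi e^{i\omega t})+O(s^2)$ in $X$, where
\[(i\omega+\mathcal L)\xi=-\theta gm.\]
By \eqref{expansion} and Lemma \ref{Le:Sign}, $\mathcal Y(p)-\mathcal Y(0)=\frac{s^2}2\mathcal Q(\omega)+O(s^3)$, with
\[\mathcal Q(\omega)=\bar\lambda\operatorname{Re}\big(\theta gm,\theta^{-2}\bar\xi\big)-\int\eta|\xi|^2=|\bar\lambda|\operatorname{Re}\big(\mathcal L\xi,\theta^{-2}\bar\xi\big)-\int\eta|\xi|^2.\]
The weight $\theta^{-2}$ is Lipschitz and positive. By Young's inequality, there are $\beta,B>0$ independent of $\omega$ such that
\[\mathcal Q(\omega)\ge\beta\Big((\mathcal L\xi,\bar\xi)-B\int|\xi|^2\Big)=\beta\sum_j\frac{(\lambda_j-B)g_j^2}{\omega^2+\lambda_j^2}.\]
Here $\lambda_j\to\infty$ are the eigenvalues of $\mathcal L$, and $g_j$ are the coefficients of $\theta gm$ in an $L^2$-orthonormal eigenbasis. Since $\theta gm\notin H$, we have $\sum\lambda_jg_j^2=\infty$. Only finitely many terms of the series above are negative, so monotone convergence gives $\omega^2\mathcal Q(\omega)\to+\infty$ as $\omega\to\infty$. We fix $\omega$ with $\mathcal Q(\omega)>0$, and then a small $s$ with $\mathcal Y(p)>\mathcal Y(0)$.

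It remains to smooth the effort. The density $\tilde m:=P_\tau(m+p)$ is smooth, positive and periodic, with $\fint\tilde m=1$. As $\tau\to0$, $\tilde m-m\to p$ in $Y$. We fix $\tau$ such that
\[2\delta_0:=\frac1\ell\big(\mathcal Y(\tilde m-m)-\mathcal Y(0)\big)>0.\]
The density $\tilde m$ is produced by the bounded drift $(\nu\partial_x\tilde m-\int_0^x\partial_t\tilde m)/\tilde m$, which does not depend on $\e$. By \eqref{per}, \eqref{yield} and Lemma \ref{Le:Per},
\[E_\e\le e_0-2\delta_0+C\e\le\bar E_\e-\delta_0\]
for small $\e$. This proves Theorem \ref{Th:1D}.\qed

\section{Long-time behaviour: proofs of Corollary \ref{Cor} and Theorem \ref{Th:Stab}(2)}\label{Se:Stab}
\subsection{Proof of Corollary \ref{Cor}}
Take for $E_\e$ the largest limit point. For small $\e$ we have $0\le E_\e<\bar E_\e$. Let $e:=\frac12(E_\e+\bar E_\e)$. We claim that there is $\delta>0$ such that $G(m,\theta)\ge e$ whenever $m\ge0$, $\fint m=1$ and $\operatorname{dist}((m,\theta),\mathcal Z)\le\delta$.

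Otherwise there are pairs $(m_j,\theta_j)$ with $G(m_j,\theta_j)<e$, and equilibria $(\bar m_j,\bar\theta_j)$ whose distance to them tends to $0$. The sequences $\sqrt{m_j}$ and $\bar\theta_j$ are bounded in $W^{1,2}$. Along a subsequence, both pairs therefore converge in $L^1\times L^1$ to the same limit. Since $0\le\bar\theta_j\le k$, the equation passes to the limit, which thus belongs to $\mathcal Z$. By lower semicontinuity it satisfies $G\le e<\bar E_\e$, a contradiction.

The claim and \eqref{budget} give the corollary with $\sigma_\e=E_\e/e$. This number is less than $1$ and at most $2E_\e/\bar E_\e$.\qed

\subsection{Proof of Theorem \ref{Th:Stab}(2)}
We use a Volterra-type function, as is done in \cite{LMN2} for the competitive game. Combining the two identities in \eqref{id1} gives
\[\fint\theta m=k-1-\fint\big(\theta-(k-1)\big)^2-(k-2)\,d\fint|\n\ln\theta|^2-\frac{\rm d}{{\rm d}t}\fint\big(\theta-(k-2)\ln\theta\big).\]
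For $k\ge2$, the function $s\mapsto s-(k-2)\ln s$ is bounded below. Every optimal strategy therefore satisfies
\[\mathcal V_T+\int_0^T\fint\Big(\big(\theta-(k-1)\big)^2+\frac\e2|\alpha|^2m\Big)\le(k-1)T+C.\]
For a lower bound on $\mathcal V_T$, take $\alpha=0$. Then $\beta(t):=\|m(t)-1\|_{L^\infty}$ decays exponentially. By comparison $\theta\ge y(t)$, where $y'=y(k-1-\beta-y)$ and $y(0)=\min\theta_0$. As $y$ is bounded above,
\[\mathcal V_T\ge\int_0^Ty=(k-1)T-\int_0^T\beta-\ln\frac{y(T)}{y(0)}\ge(k-1)T-C.\]
This gives all the estimates except the one on $m$. For an optimal strategy, \eqref{id2} now bounds $\iint|\n\sqrt m|^2$ independently of $T$. We conclude with
\[\fint|\sqrt m-1|^2=2\Big(1-\fint\sqrt m\Big)\le2\fint\Big(\sqrt m-\fint\sqrt m\Big)^2\le C\fint|\n\sqrt m|^2.\]
\qed

\appendix
\section{Existence of optimal strategies and derivation of \eqref{MFC}}\label{Ap}
We prove Theorem \ref{Th:Stab}(1). We use the classical $L^p$, H\"older and Schauder estimates for linear parabolic equations \cite{LSU}, and the parabolic Sobolev spaces $W^{2,1}_p$. Constants may depend on all the data.

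\emph{Integrability.}
Every strategy satisfies $\fint m(t)=1$ for a.e.\ $t$. For $g\in C_c^\infty(Q_T)$, the solution of $-\partial_t\zeta-\nu\Delta\zeta=g$, $\zeta(T)=0$, satisfies $\|\zeta\|_{L^\infty}+\|\n\zeta\|_{L^\infty}\le C\|g\|_{L^{n+3}}$. Using it as a test function in \eqref{FP}, we get
\begin{equation}\label{Lp}
\|m\|_{L^p}\le C(1+\|\alpha m\|_{L^1}),\qquad p:=\frac{n+3}{n+2}.
\end{equation}
By truncating $m$, we obtain a solution $\theta\in W^{2,1}_p$ of \eqref{RD} with $0\le\theta\le\max(k,\|\theta_0\|_{L^\infty})$. Since $m\ge0$, it is unique by the $L^2$ energy estimate. In the same way,
\[-\partial_t\psi-d\Delta\psi+(m+2\theta-k)\psi=2\theta-k,\qquad\psi(T)=1,\]
has a solution in $W^{2,1}_p$. It is \emph{bounded}, because the potential is at least $-k$. Then $\eta:=1-\psi$ solves the second equation of \eqref{MFC}, and $V:=\theta(1-\eta)$ is bounded. The integrations by parts involving $\theta$ and $\eta$ below are justified by the same truncation.

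\emph{Existence.}
Along a maximising sequence, $\iint\theta_jm_j$ is bounded, and hence so is $\iint|\alpha_j|^2m_j$. By \eqref{Lp}, up to a subsequence, $m_j\rightharpoonup m$ in $L^p$ and $\alpha_jm_j\rightharpoonup w$ in $L^{2p/(p+1)}$. The functional $\iint|w|^2/m$ is convex and lower semicontinuous. Thus $w=\alpha m$ for a strategy $(m,\alpha)$, and $\iint|\alpha|^2m\le\liminf\iint|\alpha_j|^2m_j$. The sequence $\theta_j$ is bounded in $W^{2,1}_p\cap L^\infty$, so it converges strongly in $L^{n+3}$ along a subsequence. Its limit solves \eqref{RD}, and $\iint\theta_jm_j\to\iint\theta m$. Hence $(m,\alpha)$ is optimal.

\emph{Optimality system.}
Let $(m,\alpha)$ be any optimal strategy, with $\theta,\eta,V$ as above. Let $\phi>0$ solve $-\partial_t\phi-\nu\Delta\phi=V\phi/(2\e\nu)$ with $\phi(T)=1$. Then $u:=2\e\nu\ln\phi$ belongs to $W^{2,1}_{n+3}$ and solves the first equation of \eqref{MFC}. By \eqref{Lp} and density, it is an admissible test function in \eqref{FP}. Every strategy $(m',\alpha')$ therefore satisfies
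\begin{equation}\label{verif}
\iint\Big(V-\frac\e2|\alpha'|^2\Big)m'=\int m_0u(0)-\frac\e2\iint\Big|\alpha'-\frac{\n u}\e\Big|^2m'.
\end{equation}
Take for $(m',\alpha')$ the strategy with the bounded drift $\n u/\e$. For $s\in(0;1)$, consider the strategy with density $m^s=m+s(m'-m)$ and flux $(1-s)\alpha m+s\alpha'm'$. Let $\theta^s=\theta+y$ be its fish density. Then
\[\partial_ty-d\Delta y+(m+2\theta-k)y=-s(m'-m)\theta^s-y^2,\qquad y(0)=0.\]
The energy estimate gives $\iint y^2\le Cs\iint|m'-m||y|$. As $y$ is bounded, it tends to $0$ in $L^2$ as $s\to0$. By dominated convergence, $\iint y^2=o(s)$. Testing with $\eta$, we obtain
\[\iint(\theta^sm^s-\theta m)=s\iint(m'-m)\theta^s(1-\eta)-\iint\eta y^2=s\iint V(m'-m)+o(s).\]
The optimality of $(m,\alpha)$ and the convexity of the cost now give
\[\iint\Big(V-\frac\e2|\alpha'|^2\Big)m'\le\iint\Big(V-\frac\e2|\alpha|^2\Big)m.\]
By \eqref{verif}, $\alpha=\n u/\e$ almost everywhere on $\{m>0\}$. For a bounded drift, $L^p$ solutions of \eqref{FP} are unique by duality. Hence $m=m'$, which is H\"older continuous and positive. Schauder estimates, applied in turn to $\theta$, $\eta$, $\phi$ and $m$, show that the solution is classical. Finally, $\theta>0$ by the maximum principle.\qed

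\end{document}
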